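\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sb}{\overline{S}}
\newcommand{\Proof}{\noindent {\bf Proof:} }

\begin{document}

\title{\bf Paperfolding angles, irrational rotations, and reptiles with two pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dragon is a tile that splits into two smaller copies of itself. Ngai, Sirvent, Veerman and Wang found the six such tiles whose halves differ by a rational rotation, and conjectured that no irrational rotation is possible. We prove this conjecture. More generally, we show that the rotations between the pieces of a connected planar reptile never generate a non-trivial torsion-free group. The proof rests on a rigidity theorem: with finitely many exceptions, two adjacent copies of a connected reptile are separated by a straight fault line. Finally, we show that self-avoiding planefilling paperfolding curves, with any number of folds, exist only for the opening angles $60^\circ$ and $90^\circ$.
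\end{abstract}

\section{Introduction}

A dragon consists of two smaller dragons. The cause is the middle crease of the strip of paper from which it is made: when the strip is opened, a rotation about this crease carries one half to the other. For Heighway's dragon the opening angle is $90^\circ$, and for the terdragon of Davis and Knuth (\cite{DK}), which has three parts, it is $60^\circ$. Both curves live on a lattice, and so do the general planefilling folds studied by Dekking (\cite{Dek}). Is the lattice merely convenient, or is it forced?

We approach this question through the tiles to which the curves converge. A \emph{similarity} will be a map $g(x)=ax+b$ of $\C$ with $a\ne0$, so reflections are not admitted. We write $g'=a$, and call $g$ a \emph{motion} if $|a|=1$. An \emph{$m$-reptile}, $m\ge2$, is a compact set $T$ with non-empty interior, together with a decomposition
\begin{equation}\label{eq:rep}
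T=f_1T\cup\dots\cup f_mT,\qquad f_j(x)=a_jx+b_j,\quad |a_j|^2=1/m .
\end{equation}
Its \emph{rotation group} $\Gamma$ is the subgroup of the unit circle generated by the quotients $a_i/a_j$. The reptile is \emph{rational} if $\Gamma$ is finite.

Our main result, Theorem~\ref{th:torsion}, says that
\begin{quote}
\emph{if the rotation group of a connected reptile is torsion-free, then it is trivial.}
\end{quote}
Nothing is assumed about the arithmetic of the $f_j$, the number of ways in which tiles can touch, or the topology of the interior of $T$. There are two important cases in which $\Gamma$ is cyclic, and hence has to be finite. The first is $m=2$. It leads to Theorem~\ref{th:six}: \emph{there are exactly six 2-reptiles}. The second is that of the tiles made by folding. It leads to Theorem~\ref{th:angles}: \emph{self-avoiding planefilling folds exist at $60^\circ$ and $90^\circ$, and at no other angle}.

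Some words on the history of these problems are in order. Ngai, Sirvent, Veerman and Wang classified the rational 2-reptiles in 2000, and conjectured that there are no others (\cite{NSVW}). The conjecture is recalled by Calegari and Walker in their recent \cite[Remark~A.1]{CW}. Irrational rotations do occur with five pieces if reflections are used, in the pinwheel triangle (\cite{Radin}) and in a fractal relative of it (\cite{BMT}). For Heighway's fold at a variable angle, much effort has gone into deciding when the curve crosses itself (\cite{AKW,AGG}).

Our Theorem~\ref{th:rigid} is modelled on a theorem of Kenyon (\cite{Ken}), who showed that tilings by topological discs can only be deformed by sliding along lines or circles. Dragons are not discs, and our proof is different. The neighbour maps of Section~\ref{sec:rep} are those of Bandt and Graf (\cite{BG}), and the conjugation argument in Lemma~\ref{lem:galois} is due to Thurston (\cite{Thu}).

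\section{Reptiles and their neighbours}\label{sec:rep}

Up to the end of Section~\ref{sec:torsion}, $T$ is a \emph{connected} $m$-reptile. The letter $C$ denotes positive constants that may change from line to line.

For a word $w=w_1\ldots w_n$ on $\{1,\dots,m\}$ we put $f_w=f_{w_1}\cdots f_{w_n}$ and $a_w=f_w'$. An infinite word is an \emph{address} of $x$ if $x\in f_wT$ for all its prefixes $w$. Comparing areas in (\ref{eq:rep}), we see that the sets $f_wT$ with $|w|=n$ overlap in null sets. Since they all have interior points, $T$ is the closure of its interior. Some $f_vT$ lies in the interior of $T$. Then $\partial T$ is covered by the sets $f_w\partial T$ with $|w|=|v|$ and $w\ne v$, and so $\partial T$ has area zero.

A \emph{tiling} is any set of motions $g$ such that the \emph{tiles} $gT$ cover $\C$ and have disjoint interiors. The number of tiles meeting a disc is bounded in terms of its radius. With $v$ as above, the maps $f_v^{-j}f_w$, where $|w|=j|v|$ and $j\ge 0$, form a tiling that contains $\id$. The sets $gf_wT$ with $|w|=n$ are the \emph{subtiles of level $n$} of a tiling. Magnifying all of them by one of the maps $(gf_w)^{-1}$ produces another tiling. In particular the number of addresses of a point is bounded.

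A motion $h\ne\id$ is a \emph{neighbour} if $hT$ meets $T$ and some tiling contains both $\id$ and $h$. In that case $T\cap hT$ lies in the boundary of both tiles. We will often use the following remark:
\begin{equation}\label{eq:child}
\begin{minipage}{0.82\textwidth}
if $h$ is a neighbour or $\id$, if $|w|=|v|$, and if $f_wT$ meets $hf_vT$, then $f_w^{-1}hf_v$ is a neighbour, unless $h=\id$ and $w=v$.
\end{minipage}
\end{equation}

A \emph{region} is the union $P$ of some of the tiles of a tiling. We write $P^*$ for the union of the other tiles, so that $\partial P=P\cap P^*$. This is a nowhere dense null set, and near each of its points both $P$ and $P^*$ have positive area. We need two more properties of these boundaries.

\begin{lemma}\label{lem:strips}
Let $P$ be a region. Suppose that an open set $W$ is identified with $(-1,1)^2$ by a homeomorphism, such that $\partial P\cap W=(-1,1)\times E$. Then $E$ has no accumulation point in $(-1,1)$.
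\end{lemma}

\Proof In $W$ both $P$ and $P^*$ are unions of horizontal lines. For $c<1$, cover $\{0\}\times[-c,c]$ by finitely many subtiles that lie in $W$. Each of them is connected, so it projects to an interval $J$ on the vertical axis. The strip $(-1,1)\times J$ lies in $P$ or in $P^*$, so $E$ misses the interior of $J$. Thus $E\cap[-c,c]$ consists of endpoints of finitely many intervals.\qed

\begin{lemma}\label{lem:arc}
If near some point the boundary of a region $P$ is a regular analytic arc, then this arc is straight.
\end{lemma}

\Proof Suppose not. Then there is a small disc $V$ centered on the arc in which the curvature lies in an interval $[\kappa,2\kappa]$ with $\kappa>0$, and for which one of $P\cap V$ and $P^*\cap V$, say the first, is convex.

For large $n$, a piece of the arc of length $m^{-n/2}$ at the center of $V$ is covered by at most $C$ subtiles of level $n$ lying in $P\cap V$. One of them meets the arc in a set of length at least $m^{-n/2}/C$, and this set lies on the boundary of the convex hull of the subtile. Magnifying, we obtain a subset $E_n$ of the boundary of the convex hull of $T$, of length at least $1/C$. It lies on a compact analytic arc with curvature between $\kappa m^{-n/2}$ and $2\kappa m^{-n/2}$. Two such arcs whose indices differ by at least 3 have only finitely many common points. So the convex hull of $T$ would have infinite perimeter.\qed

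\section{Sliding tiles and differential equations}\label{sec:slide}

If the parts of a tiling can be moved with respect to each other by arbitrarily small amounts, then their indicator functions satisfy differential equations. This is an infinitesimal counterpart of the annihilating polynomials that Kari and Szabados use on $\Z^2$ (\cite{KS}).

Let $G$ be the group of motions or the group of translations, of dimension $d=3$ or $d=2$. It acts on functions by $g\phi=\phi\circ g^{-1}$. More generally, a compactly supported distribution $E$ on $G$ acts by
$$\langle E\phi,\chi\rangle=E\Big(g\mapsto\int\phi(x)\chi(gx)\,dx\Big),$$
where $\chi$ is a test function, and convolution corresponds to composition. We identify $g$ with the point mass at $g$. Let $\DD$ be the algebra of real distributions supported at $\id$, i.e., the enveloping algebra of $G$. It acts by the differential operators generated by $\partial_1$, $\partial_2$ and, for $d=3$, by $x_1\partial_2-x_2\partial_1$. The elements of order at most $N$ form a space $\DD_N$ of dimension $\binom{N+d}{d}$, which is invariant under conjugation by $G$. Orders add under multiplication.

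\begin{lemma}\label{lem:ann}
Let $\phi_1,\dots,\phi_s$ be bounded real measurable functions, and $B$ an open disc. For each $n$ let $g_{n,1},\dots,g_{n,s}$ be distinct elements of $G$, which tend to $\id$ as $n\to\infty$. Suppose that on each compact subset of $B$ we have $\sum_i g_{n,i}\phi_i=0$ a.e.\ for all large $n$. Then each $\phi_i$ is annihilated on $B$ by a non-zero element of $\DD$.
\end{lemma}

\Proof Let $\{\phi_j:j\in J\}$ be a maximal subfamily that is linearly independent over $\DD$ on $B$. For every $i$ there is a relation
$$Q_i\phi_i=\sum_{j\in J}Q_{ij}\phi_j\quad\text{on }B,\qquad Q_i,Q_{ij}\in\DD,\quad Q_i\ne0,$$
where for $i\in J$ we take the relation $\phi_i=\phi_i$. We have to show that $J$ is empty. Suppose it is not.

\emph{Part 1:} We eliminate the other functions by Ore's counting argument. The left ideal $\DD\,g_{n,i}Q_ig_{n,i}^{-1}$ meets $\DD_N$ in a subspace of codimension $O(N^{d-1})$, uniformly in $n$. So for a fixed large $N$ these $s$ subspaces have a common element $M_n\ne0$. This means that $M_ng_{n,i}=g_{n,i}R_{n,i}Q_i$ with $0\ne R_{n,i}\in\DD_N$. Applying $M_n$ to the hypothesis we find, for each test function $\chi$ in $B$ and all large $n$,
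\begin{equation}\label{eq:En}
\sum_{j\in J}\langle E_{n,j}\phi_j,\chi\rangle=0,\qquad\text{where}\quad E_{n,j}=\sum_i g_{n,i}R_{n,i}Q_{ij}.
\end{equation}
The $g_{n,i}$ are distinct, so the part of $E_{n,j}$ supported at $g_{n,j}$ is $g_{n,j}R_{n,j}$. Hence $E_{n,j}\ne0$. All these distributions have order at most some fixed $r$.

\emph{Part 2:} We let $n\to\infty$. Choose coordinates on $G$ at $\id$, and let $\mathcal P$ be the space of polynomials of degree less than $s(r+1)$ in each coordinate. For smooth $F$ let $\Pi_nF\in\mathcal P$ be obtained by Hermite interpolation in each coordinate. The nodes are the corresponding coordinates of $g_{n,1},\dots,g_{n,s}$, each listed $r+1$ times. Then $F-\Pi_nF$ vanishes to order $r$ at every $g_{n,i}$, so $E_{n,j}(F)=E_{n,j}(\Pi_nF)$. Divided differences depend continuously on their nodes, so $\Pi_nF$ tends to the part in $\mathcal P$ of the Taylor series of $F$ at $\id$.

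Now scale the tuple $(E_{n,j})_{j\in J}$ so that its restriction to $\mathcal P$ has norm one, and take a subsequence on which these restrictions converge. Then $E_{n,j}(F)\to E_j(F)$ for all smooth $F$, where the $E_j$ belong to $\DD$ and are not all zero. By (\ref{eq:En}) we have $\sum_jE_j\phi_j=0$ on $B$, contradicting the choice of $J$.\qed

\medskip

To extract geometry from such an equation we use the analytic wave front set $W\!F_A(u)$ of a distribution $u$. It is a closed conic set of non-zero covectors $(x,\xi)$, whose projection is the set of points near which $u$ is not analytic. Let $Qu=0$, where $Q$ has analytic coefficients and principal symbol $p(x,\xi)$. We need two facts.
\begin{itemize}
\item[(W1)] $p$ vanishes on $W\!F_A(u)$ (\cite[Theorem 8.6.1]{Hor}).
\item[(W2)] Suppose that near some covector $p$ is a non-vanishing factor times a power of $X(x)\cdot\xi$, where $X$ is a real analytic vector field without zeros. Then near this covector $W\!F_A(u)$ is a union of bicharacteristics of $X(x)\cdot\xi$. This is the codimension one case of the theorem of Bony and Schapira (\cite{BS}). It requires no condition on the lower order terms.
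\end{itemize}
The bicharacteristics in (W2) project to the integral curves of $X$.

By a \emph{chord} of a set we mean a component of its intersection with a line.

\begin{lemma}\label{lem:chords}
Let $P$ be a region, and let $Q\one_P=0$ on an open disc $B$, where $0\ne Q\in\DD$. Then there is a non-zero real polynomial $\Delta$ such that in $\Omega=B\setminus\{\Delta=0\}$ the set $\partial P$ is a locally finite union of chords of $\Omega$, with finitely many directions. If $Q$ has constant coefficients we can take $\Omega=B$.
\end{lemma}

\Proof The principal symbol of $Q$ has the form
$$p(x,\xi)=p_0(\xi_1,\xi_2,x_1\xi_2-x_2\xi_1),$$
with $p_0$ a non-zero real homogeneous polynomial. Choose $\Delta$ such that off its zero set the binary form $p(x,\cdot)$ is non-zero and has the largest possible number of distinct complex roots. For constant coefficients $\Delta=1$ will do. On a small neighbourhood $V$ of a point of $\Omega$ the roots then have constant multiplicities and are analytic in $x$, and the real ones stay real. So
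$$p(x,\xi)=e(x,\xi)\prod_{\nu}\big(X_\nu(x)\cdot\xi\big)^{r_\nu},$$
where $e$ has no real zeros with $\xi\neq0$, and the $X_\nu$ are pairwise transversal analytic vector fields without zeros. The function $\one_P$ fails to be analytic exactly on $\partial P$. By (W1) and (W2), $\partial P\cap V$ is the union of relatively closed sets $L_\nu$, where $L_\nu$ is a union of integral curves of $X_\nu$ in $V$.

Let $\gamma$ be one of the curves in $L_\nu$. Any other $L_\mu$ meets $\gamma$ in a set that is nowhere dense in $\gamma$, since otherwise $L_\mu$ would have interior points. So some point of $\gamma$ lies in a flow box of $X_\nu$ in which $\partial P=L_\nu$. By Lemma~\ref{lem:strips}, $\partial P$ coincides with $\gamma$ near this point. By Lemma~\ref{lem:arc} and analyticity $\gamma$ is straight. Following the flow, we see that $L_\nu$ coincides with $\gamma$ near every point of $\gamma$. Thus near each point of $\partial P\cap\Omega$ the set $\partial P$ is a finite union of full lines through that point, and so it is a locally finite union of chords.

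Finally, let $\xi\neq 0$ be normal to $\gamma$. Then $p(x,\xi)=0$ for $x\in\gamma$, while $x_1\xi_2-x_2\xi_1$ is not constant on $\gamma$. So $p_0(\xi_1,\xi_2,\cdot)$ vanishes identically, which happens for only finitely many directions $\xi$.\qed

\section{Walls: the rigidity theorem}\label{sec:walls}

A line that meets $T$ is a \emph{wall} if there is a tiling containing $\id$ in which every tile lies on one side of the line. A square has four walls. Because the rows of a square tiling can slide, it also has infinitely many neighbours. We show that sliding is the only way in which this can happen.

\begin{theorem}\label{th:rigid}
Let $T$ be a connected reptile. Then
\begin{itemize}
\item[\rm (a)] the numbers $h'$, where $h$ is a neighbour, form a finite set;
\item[\rm (b)] for all but finitely many neighbours $h$, the tiles $T$ and $hT$ lie on opposite sides of a wall;
\item[\rm (c)] there are only finitely many walls.
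\end{itemize}
\end{theorem}

\Proof Let $h_1,h_2,\dots$ be distinct neighbours. For (a) and (b) it suffices to find a subsequence on which $h_n'$ is constant and $h_nT$ is separated from $T$ by a wall.

\emph{Part 1: the limit tiling.} Choose tilings $\{g_{n,0},g_{n,1},\dots\}$ with $g_{n,0}=\id$ and $g_{n,1}=h_n$, the other tiles being listed by their distance to the origin. This distance is of order $\sqrt i$ for the $i^{\rm th}$ tile, uniformly in $n$. Along a diagonal subsequence $g_{n,i}\to g_i$ for every $i$, and the $g_i$ form a tiling. Put $\eps_{n,i}=g_{n,i}g_i^{-1}$. After a further extraction, each equation $\eps_{n,i}=\eps_{n,j}$ and each equation $\eps_{n,i}'=1$ either holds for all large $n$ or fails for all large $n$.

The equations of the first kind divide the indices into classes $I$. Let $P_I$ be the region formed by the $g_iT$ with $i\in I$, and let $\eps_{n,I}=\eps_{n,\min I}$. Put $\Sigma=\bigcup_I\partial P_I$. Only finitely many $P_I$ meet a given disc $B$, and summing over these we have
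$$\sum_I\eps_{n,I}\one_{P_I}=1$$
a.e.\ on any compact subset of $B$, for large $n$. Subtract 1 from one of the functions and apply Lemma~\ref{lem:ann}. Composing with $\partial_1$ to remove the constant, we see that every $\one_{P_I}$ is annihilated on $B$ by a non-zero element of $\DD$. So the conclusion of Lemma~\ref{lem:chords} holds for $\Sigma$, with $\Delta$ the product of the polynomials of the $P_I$.

We will use the following observation twice.
\begin{equation}\label{eq:two}
\begin{minipage}{0.82\textwidth}
If near some point $P_I$ and $P_J$ are the two sides of a line, then $\eps_{n,J}^{-1}\eps_{n,I}$ is a translation along that line for large $n$.
\end{minipage}
\end{equation}
Indeed, the two half-planes are still complementary after they have been moved.

\emph{Part 2: nothing rotates.} Let $P$ be the union of the $P_I$ with $\eps_{n,I}'=1$ for large $n$. It contains $T$. Suppose that $P\ne\C$, and let $B$ be a disc meeting $\partial P$. By (\ref{eq:two}) we reach a contradiction if we find a point of $\partial P$ near which $\Sigma$ is a single line. Note that $\partial P$ has no isolated points. So if $\partial P$ meets $\Omega$, it contains a point of $\Omega$ that lies on only one chord, and we are done.

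Otherwise $\partial P\cap B$ lies in $\{\Delta=0\}$, which apart from finitely many points is a regular analytic curve. Near a regular point $x_0\in\partial P$ one side of this curve lies in $P$ and the other in $P^*$, so the curve is straight by Lemma~\ref{lem:arc}. Take a disc centered at $x_0$ in which $\{\Delta=0\}$ is a diameter. The chords of $\Sigma$ have finitely many directions. So those that are not parallel to the diameter and come close to $x_0$ all meet a fixed compact subset of the two open half-discs, and therefore they are finite in number. Choose $x$ on the diameter, close to $x_0$ and away from these chords. Near $x$ each $\partial P_I$ consists of lines parallel to the diameter. By Lemma~\ref{lem:strips}, $\Sigma$ is just the diameter in a neighbourhood of $x$, as required.

\emph{Part 3: the lines do not cross.} We now know that each $\eps_{n,I}$ is eventually a translation. So we can apply Lemma~\ref{lem:ann} again, with $G$ the group of translations. This time Lemma~\ref{lem:chords} shows that $\Sigma$ is a locally finite union of full lines. Each cell of this arrangement lies in one $P_I$, and cells with a common edge belong to different classes.

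Suppose that two or more lines pass through a point $x$. They cut a neighbourhood of $x$ into sectors with angles less than $\pi$. For large $n$ the translated sectors again tile a fixed neighbourhood of $x$, and consecutive sectors now have different apexes. Consider the apex of one of them. Any other sector containing this point either has its apex there, or looks there like a half-plane. Each of the two sides of our sector runs along the boundary of another sector. That one cannot have the same apex, for it would be a consecutive sector. So both sides run along half-planes. This is impossible, since there is room for only one half-plane and the two sides are not collinear.

\emph{Part 4: conclusion.} The lines of $\Sigma$ are therefore parallel, and the closed cells in one $P_I$ are disjoint. Tiles are connected, so each tile of the limit tiling lies in one closed cell. The tiles $T$ and $g_1T$ meet. They belong to different classes, because $\eps_{n,0}=\id$ and the $h_n$ are distinct. So they lie on opposite sides of a line of $\Sigma$, which is a wall. By (\ref{eq:two}), $\eps_{n,1}$ is a translation along this wall for large $n$. As $h_n=\eps_{n,1}g_1$, this proves (a) and (b).

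For (c), take a wall $\ell$ with its tiling, and a unit segment of $\ell$ that meets $T$. At most $C$ tiles meet the segment, so one of them, $gT$, meets it in a set of length at least $1/C$. Then $g^{-1}\ell$ contains a side of length at least $1/C$ of the convex hull of $T$, and there are finitely many such sides. Moreover $g$ is a product of at most $C$ neighbours, so by (a) $g'$ lies in a finite set. Hence the walls have finitely many directions. Being supporting lines of $T$, they are finite in number.\qed

\medskip

If there is a wall, then by Baire's theorem some tile contains a segment of it. So a connected reptile whose boundary contains no straight segment has only finitely many neighbours.

\section{Boundaries}\label{sec:bound}

Theorem~\ref{th:rigid} allows us to describe $\partial T$ by a finite automaton, even when $T$ has infinitely many neighbours.

\begin{lemma}\label{lem:graph}
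There is a finite directed graph, with edges labelled by the letters $1,\dots,m$, such that
\begin{itemize}
\item[\rm (a)] every address of a point of $\partial T$ is the label of an infinite path;
\item[\rm (b)] the label of an infinite path that stays in one strongly connected component is an address of a point of $\partial T$.
\end{itemize}
\end{lemma}

\Proof Call a neighbour $h$ \emph{locked} if no wall separates $T$ from $hT$. The vertices are the locked neighbours and the walls. We draw an edge with label $i$
\begin{itemize}
\item from $h$ to every locked neighbour of the form $f_i^{-1}hf_j$;
\item from $h$ to every wall;
\item from a wall $\ell$ to $f_i^{-1}\ell$, if this line meets $T$. It is then a wall.
\end{itemize}
Let $y\in\partial T$. Then $y\in hT$ for some neighbour $h$. Take addresses of $y$ and of $h^{-1}y$, and let $w$ and $v$ run through their prefixes of equal length. By (\ref{eq:child}) the maps $f_w^{-1}hf_v$ are neighbours. We follow them as long as they are locked. If one of them is not, then $f_w^{-1}y$ lies on a wall, and we continue along edges of the third kind. This gives (a).

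A strongly connected component consists only of neighbours or only of walls. If a path in it starts at $h$ and has label $w$, then $f_wT$ meets $hT$. If it starts at $\ell$, then $f_wT$ meets $\ell$. An infinite path therefore yields a point of $T\cap hT$ or of $T\cap\ell$, and this gives (b).\qed

\section{Heights and staircases}\label{sec:stairs}

In this section and the next we suppose that $\Gamma$ is torsion-free and non-trivial, and work towards a contradiction.

Let $A$ be the multiplicative group generated by $a_1,\dots,a_m$. It is the direct product of $a_1^{\Z}$ and the free abelian group $\Gamma$, and $\Gamma$ consists of its elements of modulus one. Fix a homomorphism $k:A\to\R$ that is injective on $\Gamma$. We call $k(g):=k(g')$ the \emph{height} of a similarity with $g'\in A$, and $k(a_w)$ the height of the word $w$. An element of $A$ is determined by its modulus and its height. The heights $k_j=k(a_j)$ of the letters are not all equal. We are free to add the same constant to all of them, as this does not change $k$ on $\Gamma$.

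By Theorem~\ref{th:rigid}(a),
\begin{equation}\label{eq:lip}
\text{the neighbours $h$ with $h'\in\Gamma$ have only finitely many heights.}
\end{equation}

Let $H$ be the set of all neighbours in some tiling that contains $\id$, and suppose that $h'\in\Gamma$ for all $h\in H$. We call $H$ a \emph{staircase} if there is a real linear functional $\lambda$ on $\C$ such that each $h\in H$ either has $k(h)>0$, or is a translation by a vector $b$ with $\lambda(b)>0$.

\begin{lemma}\label{lem:stairs}
There is a staircase for $k$ or for $-k$.
\end{lemma}

\Proof Suppose there is neither. Let $F^-$ be the set of points with an address in which all but finitely many letters have minimal height. Define $F^+$ likewise with the maximal height. Both sets are dense in $T$, and are mapped into themselves by the $f_j$. By (\ref{eq:child}) and (\ref{eq:lip}) they are disjoint.

\emph{Part 1: a point $x\in F^\pm$ is joined to $\partial T$ by a continuum in $F^\pm$, within any closed half-plane that has $x$ on its boundary.}

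By symmetry we may take $F^-$, and assume $\min k_j=0$. Then $x$ has an address of finite total height $c$. Let the half-plane be $\{y:\lambda(y)\ge\lambda(x)\}$. Subtiles of equal level and height are distinct translates of each other. So we can choose functionals $\lambda_n\to\lambda$ such that $\lambda_n(f_v(0))\ne\lambda_n(f_w(0))$ whenever $v\ne w$ have length $n$ and equal height.

Let $|w|=n$, and suppose that $f_wT$ does not meet $\partial T$. The maps $f_w^{-1}f_v$, where $f_vT$ runs through the other subtiles of level $n$ meeting $f_wT$, are then all the neighbours in a tiling. They do not form a staircase for the functional $b\mapsto-\lambda_n(a_wb)$. So one of these words $v$ is lower than $w$, or has the same height and satisfies $\lambda_n(f_v(0))>\lambda_n(f_w(0))$.

Start at the prefix of length $n$ of the address of $x$, and keep making such steps. No word can recur, so we arrive at a subtile that meets $\partial T$. The heights stay in $[0,c]$, so by (\ref{eq:lip}) the number of steps that lower the height is bounded independently of $n$. Only in these steps can $\lambda_n$ decrease, and then by $O(m^{-n/2})$. The subtiles visited thus form a continuum from $x$ to $\partial T$ on which $\lambda_n\ge\lambda_n(x)-O(m^{-n/2})$.

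Take a Hausdorff limit of these continua along a subsequence. It is a continuum in the half-plane. Each of its points lies, for every $n$, in a subtile of level $n$ and height at most $c$. By K\"onig's lemma such a point has an address of total height at most $c$, and so it belongs to $F^-$.

\emph{Part 2: if $V$ is a closed disc in the interior of $T$, then every continuum $J\subset F^-\cap V$ lies on a line.}

Otherwise the convex hull of $J$ contains a point $x$ of the dense set $F^+$. By Fenchel's refinement of Carath\'eodory's theorem (see \cite{Egg}), each point in the convex hull of a connected planar set lies between two points of that set. So $x\in[y_1,y_2]$ with $y_1,y_2\in J$, and $x\ne y_1,y_2$.

Apply Part 1 to $x$ and the two half-planes bounded by the line through $y_1$ and $y_2$. The two continua lie in $F^+$, so they have positive distance to $J$. We can therefore replace them by simple polygonal arcs that avoid $J$, lie in the respective open half-planes except for their starting point $x$, and end when they first reach the boundary of a disc slightly larger than $V$. Together they form a cross-cut of that disc, which meets $[y_1,y_2]$ only at $x$ and crosses it there. It separates $y_1$ from $y_2$, but it does not meet $J$. This is a contradiction.

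\emph{Part 3:} Let $x\in F^-$ lie in the interior of $V$. Each continuum of Part 1 contains a continuum in $V$ that joins $x$ to $\partial V$. By Part 2 the union of any two of these is a segment. Using two suitable half-planes we see that $x$ lies on a full chord of $V$ that is contained in $F^-$. Again by Part 2, two different chords of this kind never meet.

Now take a segment $J\subset F^-$, letters $i,j$ with $a_i\ne a_j$, and a long word $w$ with $f_wT$ near the center of $V$. The segments $f_wf_iJ$ and $f_wf_jJ$ lie in $F^-$, hence on two of our chords. Since $a_i/a_j\ne\pm1$, these chords make a non-zero angle, which does not depend on $w$. They both meet the tiny set $f_wT$. So they cross in $V$, which is impossible.\qed

\section{Irrational rotations: the torsion theorem}\label{sec:torsion}

A staircase lets us pass from a boundary point to ever higher tiles containing it. We will apply this to the points of $\partial T$ that are as low as possible.

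Replacing $k$ by $-k$ if necessary, we fix a staircase $H$. In the graph of Lemma~\ref{lem:graph}, the height of a path will be the height of its label. We normalize the $k_j$ such that the smallest mean height of a cycle is zero. Then all paths have height at least $-C_0$, for some $C_0\ge0$. Let $\mu(q)$ be the smallest height of a path ending in the vertex $q$. An edge from $p$ to $q$ has height at least $\mu(q)-\mu(p)$, and we call it \emph{tight} if equality holds.

The strongly connected components of the graph of tight edges that contain an edge will be called \emph{low} components, and their vertices low vertices. They exist, since a cycle of height zero is tight. An infinite path whose initial parts have bounded height has only finitely many edges that are not tight, so it eventually stays in a low component. A path from $p$ to $q$ in a low component has height $\mu(q)-\mu(p)$. Consequently, for its label $w$,
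\begin{equation}\label{eq:homog}
a_w \text{ depends only on $p$, $q$ and $|w|$.}
\end{equation}

For a low vertex $p$, let $Z_p$ be the compact set of points addressed by the infinite paths from $p$ in its low component. By Lemma~\ref{lem:graph}(b), $Z_p\subset\partial T$. Every neighbourhood of a point of $Z_p$ contains sets $f_vZ_p\subset Z_p$, where $v$ labels a closed path at $p$, so that $k(f_v)=0$. In particular $Z_p$ is either a single point or has no isolated points.

The following lemma is akin to the results of Elekes, Keleti and M\'ath\'e on self-embeddings of strongly separated self-similar sets (\cite{EKM}).

\begin{lemma}\label{lem:embed}
Suppose that $Z_p$ is not a single point. If $\psi$ is a similarity with $\psi'\in A$ and $\psi Z_p\subset Z_p$, then $k(\psi)=0$.
\end{lemma}

\Proof All vertices and paths in this proof belong to the low component of $p$. Let $v$ label a closed path of length $r\geq 1$ at $p$, and put $\Lambda=a_v$. Write $|\psi'|=m^{-n/2}$ and $\rho=(\psi')^r/\Lambda^n\in\Gamma$. Suppose that $k(\psi)\ne0$. Then $k(\rho)=rk(\psi)\ne0$, so the powers of $\rho$ are dense in the unit circle.

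If $w$ labels a path of length $lr$ from $p$ to $q$, then $a_w/\Lambda^l$ is the element $c_q$ of $\Gamma$ with height $\mu(q)-\mu(p)$. Hence for every $l\geq 0$ the set $\Lambda^{-l}Z_p$ is a union of translates of the finitely many sets $W_q=c_qZ_q$. A bounded number of these translates meet any disc of radius 2.

\emph{Part 1: regularity.} The labels of the component form an irreducible sofic shift. It is infinite, so it has entropy $\eta>0$. Its measure of maximal entropy, the image of the Parry measure of a right-resolving presentation (see \cite{LM}), gives each of its words of length $l$ a mass between $\me^{-\eta l}/C$ and $C\me^{-\eta l}$. A disc of radius $m^{-l/2}$ meets a bounded number of subtiles of level $l$. So for $t=2\eta/\log m$ the Hausdorff measure $\HH^t$ of $\bigcup_qZ_q$ is positive and finite. The same holds for each $Z_q$, since each contains similar copies of the others. Decomposing $Z_p$ into pieces $f_wZ_q$ of diameter comparable to $R$ now gives
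\begin{equation}\label{eq:reg}
R^t/C\le\HH^t\big(Z_p\cap B(x,R)\big)\le CR^t\qquad(x\in Z_p,\ 0<R\le1).
\end{equation}

\emph{Part 2: every rotation gives a match.} Let $|\theta|=1$, and choose $N_j\geq 1$ with $\rho^{N_j}\to\theta$. The set $E_j=\psi^{rN_j}Z_p\subset Z_p$ has positive measure, so it contains a density point $x_j$ for the restriction of $\HH^t$ to $Z_p$. Put
$$M_j=\Lambda^{-l_j}(Z_p-x_j),\qquad \widetilde M_j=\Lambda^{-l_j}(E_j-x_j)\subset M_j .$$
By (\ref{eq:reg}) we can choose $l_j\ge nN_j$ so large that every point of $M_j$ in the unit disc is within $1/j$ of $\widetilde M_j$. Now $M_j$ is a union of translates of the $W_q$, and $\widetilde M_j$ is a union of translates of the $\rho^{N_j}W_q$. Pass to a subsequence on which the translates meeting $B(0,2)$ converge. We obtain a finite union of translates of the $W_q$ and a finite union of translates of the $\theta W_q$, which both contain $0$ and which agree in the open unit disc.

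A finite union of closed sets coincides with one of these sets near a dense set of its points. Using this twice, we find vertices $q,\tilde q$, a motion $g_\theta$ with $g_\theta'=\theta$, and an open disc $V$ with rational center and radius, such that
$$W_q\cap V=g_\theta W_{\tilde q}\cap V\ne\emptyset .$$

\emph{Part 3: too much symmetry.} Uncountably many $\theta$ give the same $q$, $\tilde q$ and $V$. Their motions $g_\theta$ form a bounded set, which contains a convergent sequence $g_{\theta_j}$ with distinct $\theta_j$. Put $W=W_q$ and $\gamma_j=g_{\theta_j}g_{\theta_{j+1}}^{-1}$. Then $\gamma_j\to\id$ and $\gamma_j'\ne1$, and
$$x\in W\cap V,\quad\gamma_j^{\pm1}x\in V\quad\Longrightarrow\quad\gamma_j^{\pm1}x\in W .$$
Write $\gamma_j=\exp(t_jX_j)$, with $t_j\to0$ and $X_j$ of norm one in the Lie algebra of the motions. We may assume that $X_j\to X$. Iterating $\gamma_j$ and using that $W$ is closed, we see that $W\cap V$ is invariant under the local flow of $X$ in $V$.

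If this flow is a translation, then $W\cap V$ consists of parallel chords. For large $j$, $\gamma_j$ maps a piece of one of them to a transversal segment in $W\cap V$. If the flow is a rotation about a point $c$, then $W$ contains a circular arc, since it has no isolated points. Near a point of $W\cap V$ other than $c$, the set $W$ contains arbitrarily small copies of itself. Hence it contains an arc of a tiny circle there, and this is not part of an orbit. In both cases $W\cap V$ contains an arc transversal to the flow, so $W$ has interior points. But $W$ is congruent to a subset of $\partial T$.\qed

\begin{theorem}\label{th:torsion}
If the rotation group of a connected reptile is torsion-free, then it is trivial, i.e., the pieces are translates of each other.
\end{theorem}

\Proof Suppose not, and keep the notation above. Let $Y$ be the set of points of $\partial T$ with an address whose prefixes have bounded height. By (\ref{eq:child}) and (\ref{eq:lip}) all addresses of such a point have this property. For the same reason $h^{-1}y\in Y$ whenever $h\in H$ and $y\in Y\cap hT$. By Lemma~\ref{lem:graph}(a), every address of a point of $Y$ labels a path that eventually stays in a low component. So for all low $p$
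\begin{equation}\label{eq:Y}
Z_p\subset Y\subset\bigcup\big\{f_wZ_q:\ q\text{ low},\ k(f_w)\ge-C_0\big\}.
\end{equation}

\emph{Part 1: climbing.} A \emph{climb} from $y\in Y$ is a sequence $h_1,\dots,h_N$ in $H$ such that all points $y_j=(h_1\cdots h_j)^{-1}y$ lie in $T$. They then lie in $Y$. Since the tiles $hT$ with $h\in H$ cover $\partial T$, there are climbs of every length. When $h_j$ is a translation, $\lambda(y_j)$ is smaller than $\lambda(y_{j-1})$ by at least a fixed amount. As $T$ is bounded, so is the length of a run of translations. All other steps gain at least a fixed height. We can therefore fix $N$ such that the product $g=h_1\cdots h_N$ of any climb of length $N$ satisfies
\begin{equation}\label{eq:high}
k(g)\ge C_0+1,\qquad g^{-1}y\in Y .
\end{equation}
Near $y$ we have $\one_T=1-\sum\one_{hT}$ a.e., summing over the $h\in H$ with $y\in hT$. Iterating this $N$ times gives
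\begin{equation}\label{eq:climb}
\one_T=\text{constant}+(-1)^N\sum\one_{gT}\qquad\text{a.e.\ near }y,
\end{equation}
where the sum is over the climbs of length $N$ from $y$.

\emph{Part 2: every $Z_p$ is a single point.} By (\ref{eq:Y}) and (\ref{eq:high}), $Z_p$ is covered by countably many closed sets $gf_wZ_q$ with $k(gf_w)\ge1$. By Baire's theorem one of them contains a relatively open part of $Z_p$, and hence a set $f_vZ_p$ with $k(f_v)=0$. So the similarity $(gf_w)^{-1}f_v$ has negative height and maps $Z_p$ into $Z_q$.

If $Z_p$ has more than one point, then so has $Z_q$, and we can repeat the argument. Eventually a vertex recurs. Composing the maps in between, we obtain a self-embedding of negative height, which contradicts Lemma~\ref{lem:embed}.

\emph{Part 3: a linear system.} Write $Z_p=\{x_p\}$. Choose closed paths of a common length $r\ge1$ at all low vertices, each within its low component, with labels $v_p$. They have height zero, so all $a_{v_p}$ are equal to the same number $\Lambda$. The point $x_p$ is the fixed point of $f_{v_p}$. Its only address is $v_pv_p\ldots$, since putting powers of $v_p$ in front of any other address would produce infinitely many. Thus $T$ and $f_{v_p}T$ coincide near $x_p$. In other words, the function
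$$G_p(x)=\one_T(x_p+x)\quad\text{satisfies}\quad G_p(\Lambda x)=G_p(x)\ \text{ near }0 .$$

Let $y\in Y$. It has finitely many addresses, and each labels a path that ends in a low component. So for large $l$, every subtile $f_wT$ of level $lr$ containing $y$ has $y=f_w(x_q)$ for some low $q=q(w)$, and $k(f_w)\ge-C_0$. With $u_w=a_w/\Lambda^l\in\Gamma$ we get, a.e.\ near $0$,
$$\one_T(y+x)=\sum_wG_{q(w)}(x/a_w)=\sum_wG_{q(w)}(x/u_w),\qquad k(u_w)\ge-C_0 .$$
Now take (\ref{eq:climb}) at the point $x_p$. Use $\one_{gT}(x_p+x)=\one_T(g^{-1}x_p+x/g')$, and apply the last formula to $y=g^{-1}x_p$. Let the group ring $\Z[\Gamma]$ act on functions by $([u]G)(x)=G(x/u)$. On a small disc around $0$ we obtain, modulo constants,
$$G_p=\sum_qM_{pq}G_q,\qquad M_{pq}\in\Z[\Gamma],$$
where by (\ref{eq:high}) every $[u]$ occurring in the matrix $M$ has $k(u)\ge1$. The ring is commutative, so $\det(I-M)=\sum_uc_u[u]$ maps each $G_p$ to a constant. This determinant is $[1]$ plus terms of positive height, so it is not zero.

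\emph{Part 4: conclusion.} Expand $G_p$ in a Fourier series on the circles $|x|=R$. For almost all small $R$ its $n^{\rm th}$ coefficient vanishes, unless $n=0$ or
$$\sum_uc_uu^{-n}=0 .$$
As $\Gamma$ is torsion-free, no quotient of two different $u$ is a root of unity. By the Skolem--Mahler--Lech theorem (\cite{Lech}), such a sum vanishes for only finitely many integers $n$. So on almost every small circle $G_p$ agrees a.e.\ with a trigonometric polynomial. Since it takes only the values 0 and 1, it is constant there.

As $T$ is the support of the function $\one_T$, it follows that near $x_p$ the set $T$ is invariant under all rotations about $x_p$. But $T$ is connected and contains $x_p$, so it meets every small circle around $x_p$. Hence it contains all these circles, and $x_p$ is an interior point of $T$. This contradicts $Z_p\subset\partial T$.\qed

\medskip

Torsion really makes a difference: a connected reptile can have an infinite rotation group, even without reflections. Let $T$ be a right triangle with sides 3, 4 and 5. The usual dissection of $35T$ into translates of $T$ and $-T$ contains a square of side 60 at the right angle. Cut this square anew, as in a familiar proof of Pythagoras' theorem, into four rotated copies of $12T$ and a central square of side 12. All five parts can be tiled by rotated copies of $T$. We obtain a 1225-reptile whose rotation group contains $-1$ as well as an irrational rotation.

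\section{Tiles with two pieces}\label{sec:two}

Theorem~1.3 of \cite{NSVW} states that a 2-reptile for which $a_1/a_2$ is a root of unity is, up to similarity and reflection, one of the six tiles listed below. We can now drop the hypothesis.

\begin{theorem}\label{th:six}
Every 2-reptile is rational. Consequently, up to similarity and reflection there are exactly six 2-reptiles: the Heighway dragon, the L\'evy dragon, the twindragon, the tame twindragon, the right isosceles triangle, and the rectangle with sides $1$ and $\sqrt2$.
\end{theorem}

\Proof If $f_1T$ and $f_2T$ were disjoint, $T$ would be a Cantor set and would have no interior. So they meet, and an attractor of two contractions whose pieces meet is connected (\cite{Hata}). The rotation group is generated by $a_1/a_2$. By Theorem~\ref{th:torsion} it is not infinite cyclic, so $a_1/a_2$ is a root of unity.\qed

\section{Folding at other angles}\label{sec:fold}

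We recall the notation of \cite{Dek}. An \emph{$m$-fold}, $m\ge2$, is a string $S$ of $m-1$ letters $D$ and $U$. The string $\Sb$ is obtained by reversing $S$ and exchanging the two letters. The folding convolution is
$$S*(s_1s_2s_3\ldots)=Ss_1\Sb s_2Ss_3\Sb\ldots,$$
and $S^{*n}$ describes the creases after $n$ rounds of folding.

We open all creases to an angle $\alpha$ with $0<\alpha<\pi$, and put $\omega=\me^{i(\pi-\alpha)}$. Let $n_j$ be the number of $D$'s minus the number of $U$'s among the first $j-1$ letters of $S$. The curve of $S$ has vertices $z_0=0$ and $z_j=z_{j-1}+\omega^{n_j}$, and ends in $z=z_m$. Let $K_n$ be the curve of $S^{*n}$, and $K_0=[0,1]$. The curve of $\Sb$ is congruent to that of $S$ traversed backwards. Therefore $K_n$ ends in $z^n$, and $K_{n+1}$ is the union of the $m$ curves
\begin{equation}\label{eq:fold}
z^nz_{j-1}+\omega^{n_j}K_n\quad(j\text{ odd}),\qquad z^nz_j-\omega^{n_j}K_n\quad(j\text{ even}).
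\end{equation}
More generally, for $n\ge l$ the curve $K_n$ consists of copies of $K_l$ placed on the segments of $z^lK_{n-l}$.

If $|z|>1$, then $z^{-n}K_n$ converges to the connected attractor $T$ of the maps
$$f_j(x)=\frac{z_{j-1}+\omega^{n_j}x}{z}\quad(j\text{ odd}),\qquad f_j(x)=\frac{z_j-\omega^{n_j}x}{z}\quad(j\text{ even}).$$
The segments of $K_n$ are the sets $z^nf_w[0,1]$ with $|w|=n$. We say that $S$ \emph{yields a tile} at the angle $\alpha$ if $|z|^2=m$ and $T$ has interior points, so that $T$ is an $m$-reptile. Since $n_{j+1}-n_j=\pm1$ we have $a_j=(-\omega)^{n_j}/z$, and the rotation group is generated by $\me^{i\alpha}$.

For rational angles we have Thurston's argument at our disposal.

\begin{lemma}\label{lem:galois}
Let $S$ yield a tile at an angle $\alpha\in\pi\Q$. Suppose that there are only finitely many maps $f_w^{-1}f_v$ with $|w|=|v|$ and $f_wT\cap f_vT\ne\emptyset$. Then $\alpha$ is $60^\circ$, $90^\circ$ or $120^\circ$.
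\end{lemma}

\Proof Let $\sigma$ be an automorphism of the cyclotomic field $\Q(\omega)$. It commutes with complex conjugation, so $|\sigma(a_j)|=|a_j|<1$. As $f_1(0)=0$, the points $f_w(0)$ form a dense subset $X$ of $T$. For $x\in X$ we have
\begin{equation}\label{eq:conj}
\sigma(f_wx)=\sigma(a_w)\sigma(x)+\sigma(f_w0),
\end{equation}
and it follows that $\sigma$ is bounded on $X$.

Let $x\ne y$ be points of $X$ in a disc inside $T$, and choose $n$ such that $m^{-n/2}$ is comparable to $|x-y|$. Write $x=f_w\tilde x$ and $y=f_v\tilde y$, with $|w|=|v|=n$ and $\tilde x,\tilde y\in X$. The segment $[x,y]$ meets a bounded number of subtiles of level $n$, so $h=f_w^{-1}f_v$ lies in a fixed finite set. Hence
$$|\sigma x-\sigma y|=|a_w|\,|\sigma(\tilde x-h\tilde y)|\le C|x-y| .$$
The disc contains a subtile, so by (\ref{eq:conj}) $\sigma$ is Lipschitz on all of $X$. It extends to a Lipschitz map $F:T\to\C$, which again satisfies (\ref{eq:conj}).

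By Rademacher's theorem $F$ has a derivative $L$ at some interior point of $T$. If $w$ runs through the prefixes of an address of that point, then
$$\sigma(a_w)F(y)=F(f_wy)-F(f_w0)=L(a_wy)+o(|a_w|),$$
uniformly for $y\in T$. So $F$ is a uniform limit of real linear maps, and $F(y)=\beta y+\gamma\bar y$ with $(\beta,\gamma)\ne(0,0)$. By (\ref{eq:conj}), either $\sigma(a_j)=a_j$ for all $j$, or $\sigma(a_j)=\bar a_j$ for all $j$. Thus $\sigma(\omega)=\omega^{\pm1}$ for every $\sigma$. The root of unity $\omega$ then has degree at most two, which leaves the three angles.\qed

\begin{theorem}\label{th:foldtile}
If a fold yields a tile $T$ at the angle $\alpha$, then $\alpha$ is a rational multiple of $\pi$. If moreover $T$ has no wall, for instance if $\partial T$ contains no straight segment, then $\alpha$ is $60^\circ$, $90^\circ$ or $120^\circ$.
\end{theorem}

\Proof The rotation group is cyclic, so it is finite by Theorem~\ref{th:torsion}. If there is no wall, then by Theorem~\ref{th:rigid}(b) there are finitely many neighbours, and Lemma~\ref{lem:galois} applies.\qed

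\medskip

In this theorem the curves may cross themselves. To return to the curves of Davis, Knuth and Dekking, we have to phrase their two properties without mentioning a lattice.

We call $S$ \emph{self-avoiding} at the angle $\alpha$ if two segments of $K_n$ meet at most in a common endpoint, and if the number of segments of $K_n$ meeting a unit disc is bounded, independently of $n$ and of the disc. On a lattice this just says that no segment is traversed twice.

The components of $\C\setminus K_n$ will be called \emph{cells}. We call $S$ \emph{planefilling} at the angle $\alpha$ if there is a number $R$ with the following property: there are arbitrarily large discs $B$ such that, for some $n$, all cells meeting $B$ have diameter at most $R$. As $K_n\subset K_{n+1}$, this then holds for all larger $n$ too. For the planefilling folds of \cite{Dek} these cells are unit squares or unit triangles.

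\begin{theorem}\label{th:angles}
There exists a fold that is self-avoiding and planefilling at the angle $\alpha$ if and only if $\alpha=60^\circ$ or $\alpha=90^\circ$.
\end{theorem}

\Proof The terdragon $DU$ and the dragon $D$ are examples at these two angles (\cite{DK,Dek}). Conversely, let the $m$-fold $S$ be self-avoiding and planefilling at the angle $\alpha$.

\emph{Part 1: $S$ yields a tile.} By (\ref{eq:fold}) the $m^n$ segments of $K_n$ lie within distance $1+m\sum_{l<n}|z|^l$ of the origin. Their density is bounded, so $|z|^2\ge m$. In particular the limit set $T$ exists.

Given $l$, take a disc $B$ of radius $|z|^l$ and $n\ge l$ such that every point of $B$ is within distance $R$ of $K_n$. The segments of $K_{n-l}$ have bounded density, so only a bounded number of the copies of $K_l$ in $K_n$ come within distance $R$ of $B$. Move $B$ to the origin, divide by $z^l$, and let $l\to\infty$ along a subsequence. We find that the unit disc is covered by finitely many congruent copies of $T$. So $T$ has interior points, and comparing areas in $T=\bigcup f_jT$ gives $|z|^2\le m$. Thus $S$ yields a tile. By Theorem~\ref{th:foldtile}, $\omega$ is a root of unity.

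\emph{Part 2: Lemma~\ref{lem:galois} applies.} Let $|w|=|v|=l$, and let $f_wT$ meet $f_vT$. The corresponding segments of $K_l$ are then at distance at most $C$. Take a disc $B$ as in the definition of planefilling, so large that it contains one of the copies of $K_l$ in $K_n$. In this copy, join the two segments by a straight path of length at most $C$. Each cell that the path crosses has diameter at most $R$. The boundary of a cell is connected, because $K_n$ is. Going around these cells, we join the two segments within a part of $K_n$ of bounded diameter.

So they are linked by a chain of a bounded number of segments, in which consecutive ones share an endpoint. It follows that
$$f_w^{-1}f_v(0)=\frac{z^lf_v(0)-z^lf_w(0)}{z^la_w}$$
is a sum of a bounded number of terms $\pm\omega^j$. The linear part of $f_w^{-1}f_v$ lies in the finite group $\Gamma$. Hence there are finitely many such maps, and $\alpha$ is $60^\circ$, $90^\circ$ or $120^\circ$.

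\emph{Part 3:} At $120^\circ$ the curves lie on the hexagonal lattice, where only three edges meet at a vertex. An infinite path that uses no edge twice can return to no vertex except its starting point, and to that one only once. So $K_n$ has at most one bounded cell, and $S$ is not planefilling.\qed

\section{Reflections, and more folds}

Some neighbouring questions remain open. Following \cite{NSVW}, we have excluded reflections. If both maps of a tile with two pieces reverse orientation, say $f_j(x)=a_j\bar x+b_j$, then the four maps $f_if_j$ define a connected 4-reptile whose rotation group is generated by $a_1/a_2$. So this quotient is again a root of unity. We have not treated the case in which exactly one of the two maps reverses orientation.

For folds that yield a tile without being self-avoiding and planefilling, Theorem~\ref{th:foldtile} leaves two possibilities undecided. We do not know whether $120^\circ$ occurs, nor whether a tile with walls can be folded at a rational angle such as $72^\circ$.

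\end{document}
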